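\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Doubly exponentially small collective motion in globally coupled tent maps with stochastic updating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider infinitely many globally coupled tent maps, each updated with probability $p<1$. Morita and Chawanya derived a threshold $p_c$ for the disappearance of collective motion at special slopes, and left general slopes open. We prove that for almost every slope in $(\sqrt2,2)$ there is no threshold at any coupling $K>0$. At weak coupling the mean field of a generic initial density never settles, and its amplitude is $\exp(-\exp[(2(1-p)+o(1))/\sigma^2K^2])$, where $\sigma^2$ is the asymptotic variance of a single map. At the special slopes we prove nonlinear stability below $p_c$, under one explicit condition.
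\end{abstract}

\maketitle

\section{Introduction}

Globally coupled maps are among the simplest chaotic systems with many degrees of freedom. Their mean field can keep moving when the number of elements tends to infinity \cite{kan,pik}. Here we ask whether this collective motion survives when the elements are not updated simultaneously.

Let $T(x)=1-a|x|$, let $\rho_*$ be its invariant density, and put $m=\int x\rho_*dx$ and $\phi=T-m$. The model of Morita and Chawanya \cite{MC} is
\begin{equation}
x_{t+1}(i)=\begin{cases}T(x_t(i))+Kh_t&\text{with probability }p,\\ x_t(i)&\text{with probability }q=1-p,\end{cases}
\end{equation}
where $h_t$ is the average of $\phi(x_t(i))$ over the elements. We have multiplied their variable by $2/a$, which leaves $K$ unchanged. The large size limit is
\begin{equation}
\rho_{t+1}(x)=q\rho_t(x)+p\,(P\rho_t)(x-Kh_t),\qquad h_t=\int\phi\rho_t\,dx,\label{fp}
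\end{equation}
where $P$ is the Frobenius--Perron operator of $T$. It has the stationary state $\rho_*$.

Earlier work falls into two groups. The first concerns $p=1$. Simulations and heuristic estimates give amplitudes that are exponentially small in a power of $1/K$ \cite{EP,CM,NK}. Keller \cite{kel} proved the absence of collective motion at weak coupling when the critical orbit hits a fixed point. Rigorous stability criteria have since been developed for self-consistent transfer operators \cite{gal,CGT}. They rest on Lipschitz or differentiable dependence on the mean field, which is obstructed here by the jumps of $\rho_*$.

The second group concerns $p<1$. Abramson and Zanette \cite{AZ} observed that asynchronous updating can suppress the motion of the mean field. For the tent map, Morita and Chawanya derived a linear stability condition. They showed that it holds below a threshold $p_c$ if the critical orbit is finite and the coupling is weak. Such slopes form a countable set, and general slopes were left open.

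The purpose of this paper is to settle the problem for almost every slope $\sqrt2<a<2$, for the full nonlinear equation (\ref{fp}). The answer is opposite to the one at the special slopes.

\section{Main Results}

Throughout, $\sqrt2<a<2$, $0<p<1$ and $K>0$. Fix $I=[-b,b]$ with $1<b<1/(a-1)$, and fix $V>\max(\Var\rho_*,1/b)$, where $\Var$ is the total variation on $\mathbb R$. Initial densities are taken from the set $\mathcal D$ of probability densities supported in $I$ with variation at most $V$. This set is convex and compact in $L^1$. Stability refers to the $L^1$ distance, and a property is \emph{generic} if it holds on a dense $G_\delta$ subset of $\mathcal D$.

Let $X_k=T^k(0)$. We recall from Refs.~\cite{CM,MC} that
\begin{equation}
\rho_*=\sum_{k\ge1}C_k\mathbf 1_{[X_k,\infty)},\qquad C_k=\frac{C_1}{(T^{k-1})'(1)},\qquad \sum_kC_k=0,\qquad-\sum_kC_kX_k=1 .\label{rho}
\end{equation}
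The sums stop at the first return to $0$, if there is one. The response coefficients are $L_n=\int(\phi\circ T^{n-1})'\rho_*dx=-\sum_kC_kX_{k+n}$, and the characteristic equation is
\begin{equation}
1=K\sum_{n\ge1}L_n\mu^{-n},\qquad|\mu|>1 .\label{char}
\end{equation}
We call a root \emph{damped} if $|q+p\mu|<1$ and \emph{growing} if $|q+p\mu|>1$. The condition of Ref.~\cite{MC} is that all roots be damped.

First, consider the special slopes.

\medskip\noindent\textbf{Theorem 1.} \emph{Suppose that $X_k$ falls on a periodic orbit, and let $\bar X$ be the mean of $x$ on that orbit.}

\emph{(i) For each $p$ and all sufficiently small $K$, every solution starting in $\mathcal D$ converges to $\rho_*$.}

\emph{(ii) For any $K$, the state $\rho_*$ is unstable if some root is growing. It is asymptotically stable if all roots are damped and}
\begin{equation}
1+K(1+2\bar X-3m)>0 .\label{extra}
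\end{equation}

Second, consider typical slopes. Define
\[
\sigma^2=\lim_{n\to\infty}\frac1n\int\Big(\sum_{j<n}\phi\circ T^j\Big)^2\rho_*dx,\qquad \Gamma=\frac{2(1-p)}{\sigma^2K^2},\qquad A=\limsup_{t\to\infty}|h_t| .
\]

\noindent\textbf{Theorem 2.} \emph{For Lebesgue almost every $a\in(\sqrt2,2)$ the following hold.}

\emph{(i) For every $K>0$, Eq.~(\ref{char}) has infinitely many roots with $\RE\mu>1$, and $\rho_*$ is an unstable solution of (\ref{fp}) for every $p$.}

\emph{(ii) For every $p$ and $\eta\in(0,1)$ there is $K_0>0$ such that, for $0<K<K_0$,}
\begin{align}
A&\le\exp\big(-e^{(1-\eta)\Gamma}\big)\quad\text{for every }\rho_0\in\mathcal D,\label{up}\\
A&\ge\exp\big(-e^{(1+\eta)\Gamma}\big)\quad\text{for generic }\rho_0\in\mathcal D.\label{low}
\end{align}
\emph{For generic $\rho_0$ the mean field has no limit.}
\medskip

Below, $C$ and $c$ denote positive constants. They may depend on $a,p,b,V$, on fixed auxiliary quantities such as $\eta$, and on an upper bound for $K$. We write $\langle g,\Phi\rangle=\int g\Phi\,dx$.

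\section{Characteristic Equation of the Stationary State}

We use the following standard facts \cite{HK,KL}. The map $T$ is mixing on its core $[1-a,1]$, where $\rho_*$ is bounded below. Any compact interval $I'$ inside $|x|<1/(a-1)$ enters the core in finitely many steps. There is $\lambda<1$ such that
\begin{equation}
\Var P^ng\le C\lambda^n\Var g\qquad\text{if $g$ is supported in $I'$ and }\textstyle\int g=0 .\label{mix}
\end{equation}
For $I'=[-1,1]$ the constants, and $\Var\rho_*$, are uniform on compact sets of slopes. Moreover $\rho_*\in L^1$ is H\"older continuous in $a$. Hence $m$ is H\"older continuous. So is $\sigma^2$, because its $n$th correlation term changes by at most $C\min(\lambda^n,2^n|a-a'|^c)$.

We have $\sigma>0$. Otherwise $\phi=\chi\circ T-\chi$ with $\chi$ of bounded variation on the core. Taking one-sided limits, $x$ would then have mean $m$ both at the fixed point $1/(1+a)$ and on the period-two orbit $(1\pm a)/(1+a^2)$. These two means differ.

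For an interval $U$ we have $\Var(g\mathbf 1_U)\le2\Var_Ug+2|U|^{-1}\int_U|g|$. Let $U$ be a bounded maximal interval of monotonicity of $T^n$ on $\mathbb R$. Its endpoints reach $0$ at times $i<j<n$, so $a^j|U|=|X_{j-i}|\ne0$. Summing over all intervals of monotonicity gives
\begin{equation}
\Var P^ng\le2a^{-n}\Var g+2d_n^{-1}\|g\|_1,\qquad d_n=\min\{|X_k|:1\le k\le n,\ X_k\neq0\}.\label{LY}
\end{equation}
Fix a small $\delta_*$ such that $T+\delta$ maps $I$ into itself for $|\delta|\le\delta_*$. The same argument applies to a composition of two such maps, with the factor $2/a^2<1$. Now $\rho_t$ is an average of images of $\rho_0$ under compositions of the maps $T+Kh_s$. Thus $\Var\rho_t\le C$ as long as $K|h_s|\le\delta_*$ for $s<t$. For small $K$ this always holds.

Next we rewrite (\ref{char}). Put $\xi_n=\phi(X_n)$ and
\begin{equation}
S_n=\int x\,(\phi\circ T^n)'\rho_*dx=-\sum_kC_kX_k\,\xi_{k+n},\label{S}
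\end{equation}
where we integrated by parts. Since $xT'(x)=T(x)-1$, we have $S_0=m-1$ and $L_n=S_{n-1}-S_n$. Therefore
\begin{equation}
1-K\sum_{n\ge1}L_nz^n=\frac K\kappa\,[1+\kappa F(z)],\qquad F(z)=(1-z)\sum_{n\ge0}S_nz^n,\qquad\kappa=\frac K{1+K(1-m)} .\label{F}
\end{equation}
Let $F_N$ be defined like $F$, with the sum restricted to $n<N$.

Put $z=1/\mu$ and $\zeta=1/(q+p\mu)$, so that $z=z(\zeta)=p\zeta/(1-q\zeta)$ and
\begin{equation}
1-|\zeta|^2=p\,\frac{1-|z|^2-q|1-z|^2}{|p+qz|^2}.\label{zeta}
\end{equation}
The growing roots are thus the zeros of $1+\kappa F$ in
\[
\Omega_q=\{z:1-|z|^2>q|1-z|^2\}.
\]
This is a disk of radius $1/(1+q)$ that touches the unit circle at $z=1$. In it, uniformly in $N\le\infty$,
\begin{equation}
F_N(z)=(1-z)\sum_{n<N}\xi_nz^n+O(1).\label{Fxi}
\end{equation}
Indeed, $z^k\sum_{n<N}\xi_{k+n}z^n$ differs from $\sum_{n<N}\xi_nz^n$ by $O(k)$, and removing the factor $z^k$ costs $O(k|1-z|/(1-|z|))$. After multiplication by $1-z$ both errors are $O(k)$. Now sum over $k$, using (\ref{rho}) and (\ref{S}).

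The series in (\ref{char}) is a susceptibility function, and its relation to $\sum\xi_nz^n$ is known \cite{bal,BMS}. Baladi, Marmi and Sauzin \cite{BMS} showed that it typically has the unit circle as a natural boundary, but has a nontangential limit at $z=1$. The disk $\Omega_q$ approaches $1$ tangentially, so finer information is needed.

\section{Fluctuations of the Critical Orbit}

For $0<\theta<1$ and $x\geq0$ define
\[
Z_\theta(x)=\frac{\theta}{\sigma\sqrt{\log(1/\theta)}}\sum_{0\le n<x/\theta^2}\xi_ne^{in\theta}.
\]
In this section $\vartheta=2^{-k}$, $\Lambda=\log(1/\vartheta)$, and $\|\psi\|$ is the norm of complex $L^2(0,\infty)$.

\medskip\noindent\textbf{Proposition 1.} \emph{For almost every $a$ we have $d_n\ge cn^{-3}$, and the following hold.}

\emph{(a) For all large $k$, all $|\theta|\le2\vartheta$ and all $0\le n<n'\le\lceil\vartheta^{-2}\Lambda^2\rceil$,}
\begin{equation}
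\vartheta\Big|\sum_{n\le j<n'}\xi_je^{ij\theta}\Big|\le C\sqrt{1+\Lambda\vartheta^2(n'-n)} .\label{crude}
\end{equation}

\emph{(b) Every sequence $\theta\to0$ has a subsequence along which $Z_\theta(x)\to\int_0^x\psi$ locally uniformly, for some $\psi$ with $\|\psi\|\le1$.}

\emph{(c) Every $\psi$ with $\|\psi\|=1$ arises in this way along a sequence $\theta_k\in[2^{-k},2^{1-k}]$ indexed by all large $k$.}
\medskip

This is a functional law of Strassen's type \cite{str}. Schnellmann \cite{sch} proved an invariance principle for the sums of $\xi_n$, but its error is too large for sums that contain $\sqrt n$ oscillations. We follow his use of blocks in parameter space, and combine it with exponential moments as in the work of Salem and Zygmund \cite{SZ}.

\emph{Dependence on the slope.} Let $a$ range over a compact subinterval of $(\sqrt2,2)$. Differentiating $X_{n+1}=1-a|X_n|$ and using (\ref{rho}) gives, when $0$ is not periodic,
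\[
\frac{\partial_aX_{n+1}}{(T^n)'(1)}=\frac1a\sum_{j=1}^n\frac{X_j}{(T^{j-1})'(1)}=-\frac1{aC_1}+O(a^{-n}).
\]
Since $|C_1|\le\sup\rho_*$, we obtain the familiar bound $|\partial_aX_n|\asymp a^n$ for large $n$.

By kneading theory \cite{CE,MT}, distinct slopes have distinct kneading sequences. If $a<a_1$ and $0$ is not periodic for $a_1$, the kneading sequence for $a$ is the itinerary of a point of $[-1,1]$ under the map of slope $a_1$. For that map, the number of points first reaching $0$ at step $j$ is at most $2+a_1^j\|P^j\mathbf 1_{[-1,1]}\|_\infty\le Ca_1^j$. Hence at most $Ca_1^n$ slopes below $a_1$ satisfy $X_j=0$ for some $1\le j\le n$.

Let $J=[a_0,a_0+1/N]$ carry normalized Lebesgue measure. For $n\le N$ we have $a^n\asymp a_0^n$ on $J$, so $X_n$ has at most $Ca_0^n$ smooth pieces there. Take $N=n$ and sum over $O(n)$ intervals $J$. The slopes with $|X_n|<n^{-3}$ then have Lebesgue measure $O(n^{-2})$, and the Borel--Cantelli lemma gives the bound on $d_n$.

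\emph{Exponential moments.} From now on $N=\lceil\vartheta^{-2}\Lambda^2\rceil$. Cut $[N^{1/4},N]$ into alternating long and short blocks, of lengths $l=\lceil N^{1/10}\rceil$ and $l'=2\lceil N^{1/20}\rceil$. Let $E$ be the union of the long blocks, or the union of the short ones. Call a quantity negligible if it is $O(e^{-cl'})$.

We construct variables $\tilde\xi_n$, $n\in E$, which differ negligibly from $\xi_n$ outside a set of negligible probability, and which satisfy
\begin{equation}
\log\E\exp\sum_{n\in E}\alpha_n\tilde\xi_n=\frac{\sigma(a_0)^2}2\sum_{n\in E}\alpha_n^2+O(\vartheta^c)\label{lap}
\end{equation}
for all real weights with $\bar\alpha=\max|\alpha_n|\le\vartheta\Lambda^5$ and $\sum|\alpha_{n+1}-\alpha_n|\le\Lambda^5$.

Let $n_i$ be the first index of the $i$th block of $E$, with one more $n_i$ placed $l'$ beyond the last block. Let $\mathcal P_i$ be the dyadic partition of $J$ into cells of length within a factor $2$ of $a_0^{-n_i+l'/2}$. Put $j=n_i-l'/2-\lceil c_0l'\rceil$, where $c_0\in(0,1/4)$ satisfies $2^{c_0}\lambda^{1/2}<1$. Call a cell $U\in\mathcal P_i$ bad if one of $X_1,\dots,X_j$ vanishes in it. The bad cells have probability at most $CNa_0^j|U|$, which is negligible.

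On a good cell let $\hat X$ be the affine interpolation of $X_j$ between the endpoints. On a bad cell let $\hat X$ be any affine function of slope $a_0^j$ with values in $[-1,1]$. For $n$ in the $i$th block put $\hat\xi_n=\phi(T^{n-j}\hat X)$, with $T$ and $\phi$ frozen at the left endpoint of the cell. Finally put $\tilde\xi_n=\E(\hat\xi_n|\mathcal P_{i+1})$.

On a good cell $X_j$ is a polynomial in $a$ of degree less than $j$ with coefficients $\pm1$. So $|X_j-\hat X|\le Cj^2a_0^{-j}$. Since $n-j\le2l$ and $j\ge N^{1/4}/2$, the difference $\xi_n-\hat\xi_n$ is negligible there. On every cell $\hat\xi_n$ is $Ca_0^n$-Lipschitz in $a$, so $\hat\xi_n-\tilde\xi_n=O(a_0^{-l'/2})$.

Given the cell, $\hat X$ is uniform on an interval of length $\asymp a_0^{-c_0l'}$. By (\ref{mix}), the density of $T^{n_i-j}\hat X$ differs negligibly from the invariant one. Let $Y_i=\sum\alpha_n\tilde\xi_n$, summed over the $i$th block. Its conditional mean is negligible, and the exponential decay of correlations gives
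\[
\log\E(e^{Y_i}|\mathcal P_i)=\frac{\sigma(a_0)^2+O(N^{-c})}2\sum\alpha_n^2+O\Big(\bar\alpha^2+\bar\alpha\sum|\alpha_{n+1}-\alpha_n|+(l\bar\alpha)^3+e^{-cl'}\Big),
\]
with sums over that block. Since $Y_i$ is $\mathcal P_{i+1}$-measurable, we may take the conditional expectations successively. There are $O(N/l)$ blocks, and (\ref{lap}) follows.

All failure probabilities below are $O(\vartheta^c)$ uniformly in $J$. They are summable in $k$, so the Borel--Cantelli lemma applies.

\emph{Proof of (a).} Let $R$ be the square root in (\ref{crude}). Take the weights $\pm t\vartheta\cos j\theta$ and $\pm t\vartheta\sin j\theta$ on $n\le j<n'$, and apply the exponential Chebyshev inequality. On the long blocks choose $t=\Lambda/R$. Then (\ref{lap}) is $O(\Lambda)$, so for large $C$ their contribution exceeds $CR$ with probability at most $\vartheta^{20}$. On the short blocks choose $t=\Lambda^2$. Then (\ref{lap}) is $o(1)$, so their contribution exceeds $2$ with probability $O(e^{-\Lambda^2})$. The indices below $N^{1/4}$ contribute $o(1)$. A union bound over $n,n'$ and a grid of mesh $N^{-2}$ in $\theta$ proves (\ref{crude}). It also shows that the indices outside the long blocks contribute only $O(1)$.

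\emph{Proof of (b).} For $\theta\in[\vartheta,2\vartheta]$, (a) gives
\begin{equation}
|Z_\theta(x')-Z_\theta(x)|\le C\sqrt{|x'-x|+1/\Lambda}\qquad(x,x'\le\Lambda^2).\label{equi}
\end{equation}
So subsequential limits exist and are continuous. Fix a step function $\psi$ of compact support with $\|\psi\|=1$, and let $E$ consist of the long blocks. Then
\[
\RE\int\bar\psi\,dZ_\theta=\frac{W(\theta)}{\sqrt\Lambda}+o(1),\qquad W(\theta)=\frac\theta{\sigma(a_0)}\RE\sum_{n\in E}\bar\psi(n\theta^2)e^{in\theta}\tilde\xi_n .
\]
In the sum of squared weights in (\ref{lap}), restoring the indices outside $E$ costs $O(\vartheta^c)$. Summing geometric series then gives, for $|t|\le\Lambda$,
\begin{align}
\log\E e^{tW(\theta)}&=t^2/4+O(\vartheta^c),\label{one}\\
\log\E e^{tW(\theta)+tW(\theta')}&=t^2/2+O\big(\vartheta^c+t^2\vartheta^2/|\theta-\theta'|\big).\label{two}
\end{align}
With $t=2\sqrt\Lambda$, the event $W(\theta)>(1+\eps)\sqrt\Lambda$ has probability $O(\vartheta^{1+2\eps})$. Take a union bound over a grid of mesh $\vartheta^2/\Lambda$ in $[\vartheta,2\vartheta]$. Between neighboring grid points, $e^{in(\theta-\theta')}$ has variation $O(1/\Lambda)$ on $n\le C\vartheta^{-2}$. By summation by parts and (\ref{equi}), $Z_\theta$ therefore changes by $o(1)$ on bounded sets.

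Thus every limit $Z$ satisfies $\RE\int\bar\psi\,dZ\le1$. We use this for a countable dense family of step functions, and extend it to all of them by the continuity of $Z$. The Riesz representation theorem gives (b).

\emph{Proof of (c).} With the same $\psi$, take $n_0=\lfloor\vartheta^{\eps-1}\rfloor$ frequencies in $[\vartheta,2\vartheta]$ with spacing $\vartheta^{2-\eps}$. Put $t=2(1-2\eps)\sqrt\Lambda$ and
\[
Y=\sum_\theta e^{tW(\theta)-t^2/4}\,\mathbf 1\{|W(\theta)-t/2|\le\eps\sqrt\Lambda\}.
\]
By (\ref{one}) at $t\pm2\eps\sqrt\Lambda$, the indicator removes $O(\vartheta^{\eps^2})$ from the mean of each term. So $\E Y=n_0(1+O(\vartheta^c))$. Each term is at most $e^{t^2/4+t\eps\sqrt\Lambda}=\vartheta^{2\eps-1}\le2n_0\vartheta^\eps$. Using this on the diagonal and (\ref{two}) elsewhere, we get $\E Y^2\le n_0^2(1+O(\vartheta^c))$.

Hence $Y=0$ has probability $O(\vartheta^c)$. If $Y>0$, some $W(\theta)$ is at least $(1-3\eps)\sqrt\Lambda$. Letting $\eps\to0$, we find $\theta_k$ with $\RE\int\bar\psi\,dZ_{\theta_k}\to1$. By (b) and the equality case of the Cauchy--Schwarz inequality, every limit of $Z_{\theta_k}$ equals $\int_0^x\psi$. A diagonal argument passes from a countable dense family to all $\psi$ of norm one. \hfill$\square$

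\section{Linear Stability Analysis for Typical Slopes}

Let $a$ be as in Proposition 1, and put $z=e^{i\theta-w\theta^2}$ with $\RE w>0$. Then
\begin{equation}
1-|z|^2-q|1-z|^2=(2\RE w-q+o(1))\theta^2 .\label{w}
\end{equation}
If $Z_\theta\to\int_0^x\psi$, then (\ref{Fxi}) gives
\begin{equation}
\frac{F_N(z)}{\sigma\sqrt{\log(1/\theta)}}=-i\int_0^{N\theta^2}e^{-wx}\psi(x)\,dx+o(1),\label{scale}
\end{equation}
uniformly in $N\le\infty$ and locally uniformly in $w$. To see this, integrate $\int e^{-wx}dZ_\theta$ by parts. The tail is controlled by (\ref{equi}) for $x\le\Lambda^2$, and by $|Z_\theta(x)|\le Cx/\theta$ beyond. We draw three conclusions.

First, apply Proposition 1(c) to $\psi=\sqrt2(1-2x)e^{-x}$. For $N=\infty$ the limit in (\ref{scale}) is $-i\sqrt2(w-1)/(w+1)^2$, and adding $1/\kappa$ to $F$ does not change it. By Hurwitz's theorem, $1+\kappa F$ has a zero near $w=1$ for every large $k$. By (\ref{w}) these zeros lie in $\Omega_1=\{\RE(1/z)>1\}$. This proves the assertion about roots in Theorem 2(i).

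Second, let $K\to0$. Put $q'=(1+\eta)q$, $\psi=-i\sqrt{q'}e^{-q'x/2}$ and $k=\lceil q'/(\sigma^2\kappa^2\log2)\rceil$. Along $\theta_k$, the function $1+\kappa F$ tends to $1-q'/(w+q'/2)$, which vanishes at $w=q'/2$. By (\ref{zeta}) and (\ref{w}), there is a growing root with
\begin{equation}
|\zeta|=e^{-\gamma_0},\qquad\gamma_0\asymp\theta_k^2=e^{-(1+\eta+o(1))\Gamma}.\label{root}
\end{equation}

Third, for every $q\in(0,1)$,
\begin{equation}
\max_{\overline\Omega_q}|F_N|\le(\sigma+o(1))\sqrt{\frac{\log N}{2q}}\qquad(N\to\infty).\label{max}
\end{equation}
By the maximum principle and symmetry, it suffices to consider boundary points with argument $\theta>0$. Away from $z=1$, $F_N$ is bounded. Near $z=1$, $w$ is real and tends to $q/2$. If $\theta\le N^{-1/2}/\log N$, use (\ref{crude}) with $\vartheta\asymp N^{-1/2}$ and sum by parts. This gives $|\sum_{n<N}\xi_nz^n|\le C\sqrt{N\log N}$, so $F_N=O(1)$. Otherwise $\log(1/\theta)\le(\frac12+o(1))\log N$. In this case Proposition 1(b) and the Cauchy--Schwarz inequality bound (\ref{scale}) by $q^{-1/2}+o(1)$.

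\section{Nonlinear Stability Analysis}

A perturbation of size $a^{-N}$ follows linear response for about $N$ iterations. This is the heuristic behind the estimates for $p=1$ \cite{EP,CM}. We show that for $p<1$ the truncation at $N$ has a small error, because the $N$th update of an element occurs at a time that is uncertain by about $\sqrt N$.

A shifted tent map is a rescaled copy of $T$, and we use this at every time step. Let $D_rg(x)=r^{-1}g(x/r)$ and $Q=q+pP$, and put
\[
r_t=1+Kh_t,\qquad\rho_t=D_{r_t}\nu_t,\qquad H_t=\langle\nu_t,\phi\rangle,\qquad u_t=\frac{r_t}{r_{t+1}}-1 .
\]
While $K|h_t|\le\delta_*$, the $\nu_t$ have uniformly bounded variation and are supported in a fixed interval $I'$. From $h_t=(1-r_t)(1-m)+r_tH_t$ we get $1/r_t=1-\kappa H_t$. Equation (\ref{fp}) becomes
\begin{equation}
\nu_{t+1}=Q\nu_t+f_t,\qquad f_t=(D_{1+u_t}-1)Q\nu_t,\qquad u_t=-\kappa r_t(H_{t+1}-H_t).\label{frame}
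\end{equation}

Let $\eps=a^{-N}$ with $N\ge N_0$, a large constant, and suppose that $|u_s|\le\eps$ for $0\le s<t$. Then $\int f_s=0$, $\|f_s\|_1\le C\eps$ and $\Var f_s\le C$. By (\ref{mix}), $\|Q^jf_s\|_1\le C\min(\eps,(q+p\lambda)^j)$. Summing over $j$,
\begin{equation}
\|\nu_t-\rho_*\|_1\le\iota_t+CN\eps,\qquad\iota_t=\|Q^t(\nu_0-\rho_*)\|_1,\label{close}
\end{equation}
where $\iota_t$ decreases to $0$. The origin of time may be moved. Hence
\begin{equation}
|u_t|\le a^{-N}\text{ eventually}\quad\Longrightarrow\quad|h_t|+\|\rho_t-\rho_*\|_1\le CNa^{-N}\text{ eventually}.\label{uh}
\end{equation}

Let $\ell_j$ be the coefficients of $F_N(z(\zeta))=\sum_j\ell_j\zeta^j$.

\medskip\noindent\textbf{Proposition 2.} \emph{If $\iota_0\le CN\eps$ and $|u_s|\le\eps$ for $0\le s<t$, then}
\begin{equation}
u_t+\kappa\sum_{j=0}^t\ell_ju_{t-j}=e_t,\qquad|e_t|\le C\kappa\Big(\eps\,\frac{\log(N/d_N)}{\sqrt N}+\iota_t\Big).\label{lin}
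\end{equation}

\emph{Proof.} By (\ref{close}), $H_t$ and $h_t$ are $O(N\eps)$. Since $\rho_{t+1}=D_{r_t}Q\nu_t$, so are $h_{t+1}$ and $u_t$. In particular, the bound $K|h|\le\delta_*$ persists, and replacing $r_t$ by $1$ in (\ref{frame}) costs $O(\kappa N^2\eps^2)$.

Let $\pi_{j,n}=\binom jnp^nq^{j-n}$ and $\beta_{j,n}=\pi_{j,n}-\pi_{j-1,n}$, with $\pi_{-1,n}=0$. Iterating (\ref{frame}) gives
\begin{equation}
H_{t+1}-H_t=\sum_{j=0}^t\sum_{n\le j}\beta_{j,n}\langle P^nf_{t-j},\phi\rangle+O(\iota_t).\label{duh}
\end{equation}
We have $\sum_j\beta_{j,n}\zeta^j=(1-z)z^n$, so $\ell_j=\sum_{n<N}\beta_{j,n}S_n$. Since $\pi_{j,n}$ is unimodal in $j$,
\begin{equation}
\sum_j|\beta_{j,n}|=2\max_j\pi_{j,n}\le C/\sqrt{n+1}.\label{beta}
\end{equation}
The term $j=0$ of (\ref{duh}) is $-u_t\langle Q\nu_t,a|x|\rangle=u_tS_0+O(N^2\eps^2)$. It remains to treat $f_s$ with $s<t$.

First let $n<N$. The function $\Phi=\phi\circ T^n$ is $a^{n+1}$-Lipschitz, so replacing $Q\nu_s$ by $\rho_*$ in $\langle f_s,\Phi\rangle$ costs $O(a^nN\eps^2)$. By (\ref{rho}) and $\langle\rho_*,\Phi\rangle=0$,
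\[
\langle(D_{1+u}-1)\rho_*,\Phi\rangle=-\frac1{1+u}\sum_kC_k\int_{X_k}^{(1+u)X_k}\Phi\,dx=uS_n+O(a^nu^2).
\]
Together with the trivial bound $C\eps$, this gives
\[
|\langle P^nf_s,\phi\rangle-u_sS_n|\le C\eps\min(1,Na^{n-N}).
\]
Second let $n\ge N$. By (\ref{LY}), $\Var P^Nf_s\le C\eps/d_N$. Hence, by (\ref{mix}),
\[
|\langle P^nf_s,\phi\rangle|\le C\eps\min(1,\lambda^{n-N}/d_N).
\]
Both bounds are uniform in $s$. Multiplying them by (\ref{beta}) and summing over $n$ proves (\ref{lin}). \hfill$\square$
\medskip

To solve (\ref{lin}), assume that, with constants independent of $N$,
\begin{equation}
|1+\kappa F_N|\ge c\ \text{ on }\overline\Omega_q,\qquad|\kappa F_N|\le C\ \text{ on }\Omega_{q/2}.\label{cond}
\end{equation}
Write $1/[1+\kappa F_N(z(\zeta))]=\sum_jR_j\zeta^j$. A point of $\partial\Omega_q$ is at distance at least $c|1-z|^2$ from $\partial\Omega_{q/2}$. Cauchy's estimate and Bernstein's inequality for polynomials therefore give $|\kappa F_N'|\le C\min(|1-z|^{-2},N)$ on $\partial\Omega_q$. By Parseval's identity, $\sum|R_j|^2\le C$ and $\sum j^2|R_j|^2\le CN^{3/2}$. Splitting at $j=N^{3/4}$ and using the Cauchy--Schwarz inequality, we obtain
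\begin{equation}
\sum_j|R_j|\le CN^{3/8},\qquad u_t=\sum_{j=0}^tR_je_{t-j}.\label{res}
\end{equation}
If $|u_t|\le a^{-N}$ eventually, (\ref{close}) allows us to apply Proposition 2 from a late time on. Thus, under (\ref{cond}),
\begin{equation}
|u_t|\le a^{-N}\text{ eventually}\quad\Longrightarrow\quad\limsup_{t\to\infty}|u_t|\le C\kappa\,\frac{\log(N/d_N)}{N^{1/8}}\;a^{-N}.\label{desc}
\end{equation}
Whenever the prefactor is less than $1/a$, we can pass from $N$ to $N+1$.

\section{Persistence of the Collective Motion}

Put $G_j=p\sum_n\pi_{j-1,n}L_{n+1}$. These numbers are bounded, and
\[
g(\zeta):=1-K\sum_{j\ge1}G_j\zeta^j=\frac K\kappa\,[1+\kappa F(z(\zeta))].
\]

\noindent\textbf{Proposition 3.} \emph{Suppose that $g$ has a zero inside the circle $|\zeta|=e^{-\gamma}$ and none on it, where $0<\gamma\le1$. Let $B$ be the sum of the moduli of the Fourier coefficients of $1/g$ on this circle, and put $\eps=[c\gamma/(1+B)]^{2/\gamma}$ with a small constant $c$.}

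\emph{(a) There are $\rho_0\in\mathcal D$ arbitrarily close to $\rho_*$ with $\sup_t\|\rho_t-\rho_*\|_1>\eps$.}

\emph{(b) If $K$ is below a constant depending only on $a,p,b,V$, then for generic $\rho_0$ we have $\|\rho_t-\rho_*\|_1>\eps$ infinitely often.}
\medskip

\emph{Proof.} Let $\mathcal E(t_0)$ be the set of $\rho_0\in\mathcal D$ with $\|\rho_t-\rho_*\|_1\le\eps$ for all $t\ge t_0$. For (a) we must show that $\rho_*$ is not an interior point of $\mathcal E(0)$ in $\mathcal D$. In case (b) each $\mathcal E(t_0)$ is closed, so by Baire's theorem it suffices to show that it has no interior point. In both cases $K|h_t|\le\delta_*$ at all times on the solutions considered.

Suppose that $\rho_0$ is an interior point. Take $\tilde\rho\in\mathcal D$, put $\chi=\tilde\rho-\rho_0$, and let $\rho_t^\tau$ start from $\rho_0+\tau\chi$ with small $\tau>0$. Define
\[
Q_s^*\Phi=q\Phi+p\,\Phi\circ(T+Kh_s),\qquad\Phi_{s,t}=Q_s^*\cdots Q_{t-1}^*\phi,\qquad\Phi_{t,t}=\phi .
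\]
Subtracting the two equations (\ref{fp}), we find that $v_t=(h_t^\tau-h_t)/\tau$ satisfies exactly
\begin{equation}
(\mathcal T^\tau v)_t:=v_t-K\sum_{s<t}G^\tau(t,s)v_s=\langle\chi,\Phi_{0,t}\rangle,\qquad G^\tau(t,s)=p\langle\bar\rho_s,\Phi_{s+1,t}'\rangle .\label{diff}
\end{equation}
Here $\bar\rho_s$ is the mean of $(P\rho^\tau_s)(x-\delta)$ over $\delta$ between $Kh_s$ and $Kh_s^\tau$. Integration by parts gives $|G^\tau|\le C$. Each $G^\tau(t,s)$ tends to $G^0(t,s)$ as $\tau\to0$, because $\bar\rho_s$ converges in $L^1$.

For $s\ge t_0$ we have $\|\bar\rho_s-\rho_*\|_1\le C\eps$. Also $\Phi_{s+1,t}$ is $a^{t-s}$-Lipschitz, and it differs uniformly by at most $C\eps a^{t-s}$ from its value for $h\equiv0$. Replacing first $\bar\rho_s$, and then $\Phi_{s+1,t}$ after integrating by parts, we get
\begin{equation}
|G^\tau(t,s)-G_{t-s}|\le C\min(1,\eps a^{t-s})\le C(\eps a^{t-s})^{\gamma/2}\qquad(s\ge t_0,\ \tau\geq0).\label{pert}
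\end{equation}

Use the norm $\|v\|=\sup_{t\ge0}e^{-\gamma t}|v_t|$, and let $\mathcal T$ be the operator in (\ref{diff}) with kernel $G_{t-s}$. Convolution with the Laurent coefficients of $1/g$ shows that $\|v\|\le B\|\mathcal Tv\|$. By (\ref{pert}) and $\log a<1$, the columns $s\ge t_0$ of $\mathcal T^\tau-\mathcal T$ have norm at most $C\eps^{\gamma/2}/\gamma\le1/(2B)$. This has two consequences.

First, the solution $v$ of (\ref{diff}) is a bounded sequence for each $\tau$, and its first $t_0$ entries are bounded uniformly in $\tau$ by recursion. Hence $\|v\|\le O(1)+\|v\|/2$ as $\tau\to0$. Passing to the limit, we see that (\ref{diff}) with $\tau=0$ has a solution of finite norm.

Second, consider the sequences with $e^{-\gamma t}v_t\to0$. On this space the Toeplitz operator $\mathcal T$ is Fredholm, and its index is minus the number of zeros of $g$ inside the circle \cite{krein}. Switching on the columns $s\ge t_0$ of the perturbation keeps the operator bounded below, and the other columns have finite rank. So $\mathcal T^0$ has the same negative index. Its range is therefore annihilated by a sequence $\omega\ne0$:
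\begin{equation}
\sum_te^{\gamma t}|\omega_t|<\infty,\qquad\omega_s=K\sum_{t>s}\omega_tG^0(t,s).\label{adj}
\end{equation}

Define the continuous functions $\Psi_s=\sum_{t\ge s}\omega_t\Phi_{s,t}$ on $I$. Pairing (\ref{diff}) at $\tau=0$ with $\omega$ gives $\langle\tilde\rho-\rho_0,\Psi_0\rangle=0$ for all $\tilde\rho\in\mathcal D$. Since $V>1/b$, this includes all small smooth perturbations of the uniform density. Thus $\Psi_0$ is constant, for every $\omega$ satisfying (\ref{adj}).

In case (a), $\mathcal T^0=\mathcal T$, and we may take $\omega_t=\zeta_0^t$ with $\zeta_0$ a zero of $g$ inside the circle. Then $\Psi_0=\phi+\zeta_0Q_0^*\Psi_0$, which is impossible for a constant.

In case (b), we have
\begin{equation}
\Psi_s=\omega_s\phi+Q_s^*\Psi_{s+1},\qquad|\omega_s|\le CK\osc_I\Psi_{s+1},\label{back}
\end{equation}
where the inequality follows from (\ref{adj}) by integration by parts. Suppose that $\Psi_s$ is constant. Subtracting a suitable constant from $\Psi_{s+1}(r_sx)$ gives a function $\psi$ with
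\[
q\psi+p\,\psi\circ T=-r_s\omega_s\phi\qquad\text{on }I/r_s.
\]
The operator on the left is injective on continuous functions on the core. Indeed, a nonzero solution of $\psi\circ T=-(q/p)\psi$ requires $p=q$ by the invariance of $\rho_*$, and this case is excluded by mixing. So the equation with right-hand side $\phi$ has at most one continuous solution $\psi_*$ there. If $\psi_*$ exists, then $\psi=-r_s\omega_s\psi_*$ on the core. If it does not, then $\omega_s=0$ and $\psi=0$ there.

In either case $|\psi|\le C|\omega_s|$ on the core. The equation extends this bound to $I/r_s$, since $q>0$ and all points enter the core in a bounded number of steps. Now (\ref{back}) gives $|\omega_s|\le CK|\omega_s|$. For small $K$ it follows that $\omega_s=0$ and that $\Psi_{s+1}$ is constant. By induction $\omega=0$, a contradiction. \hfill$\square$
\medskip

By Proposition 3(a), any growing root makes $\rho_*$ unstable. This completes Theorem 2(i) and proves the instability in Theorem 1(ii).

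\section{Threshold and Amplitude}

First, we finish the proof of Theorem 1. Here $d_N\ge c$. By (\ref{S}), $S_n$ is eventually periodic, with some period $n_1$ and with mean $\bar S=\bar X-m$. For large $N$,
\[
F_N(z)=F(z)-z^N\,\frac{\sum_{n<n_1}S_{N+n}z^n}{1+z+\dots+z^{n_1-1}} .
\]
The fraction runs through finitely many functions. These, and $F$ itself, are continuous on $\overline\Omega_{q/2}$ and equal $\bar S$ at $z=1$. In particular, the $F_N$ are uniformly bounded there. For small $K$, (\ref{cond}) therefore holds for all $N$, and $|u_t|\le CK\le a^{-N_0}$. Iterating (\ref{desc}) and using (\ref{uh}) proves (i).

For (ii), condition (\ref{extra}) is equivalent to $|1+\kappa\bar S|>|\kappa\bar S|$. It gives the lower bound in (\ref{cond}) in a fixed neighborhood of $z=1$. On the rest of $\overline\Omega_q$ we have $z^N\to0$ uniformly, and $1+\kappa F\ne0$ because all roots are damped. So (\ref{cond}) holds for all large $N$. Let $N$ be large and $\|\rho_0-\rho_*\|_1\le a^{-2N}$. Then (\ref{lin}) and (\ref{res}) give $|u_t|\le a^{-N}$ for all $t$, by induction. Stability follows from (\ref{close}), and convergence from (\ref{desc}).

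For example, let $a=(1+\sqrt5)/2$. Then $m=(5-\sqrt5)/10<1/3$ and $\bar X=(2-a)/3>0$, so (\ref{extra}) holds for all $K>0$. The roots solve $\mu^2+(1-KL_1)\mu+1+K=0$ with $L_1=-(5+\sqrt5)/10$ \cite{MC}. They are nonreal for $0<K<(5+3\sqrt5)/2$. In this range the value
\[
p_c=\frac{3-KL_1}{3-KL_1+K}
\]
of Ref.~\cite{MC} is thus the exact threshold of local stability for the nonlinear equation.

Second, we prove Theorem 2(ii). Put $N_1=\lfloor e^{(1-\eta)\Gamma}\rfloor$. By (\ref{max}), for small $K$ and all $N\le N_1$,
\begin{equation}
|\kappa F_N|\le1-\eta/3\ \text{ on }\overline\Omega_q,\qquad|\kappa F_N|\le2\ \text{ on }\Omega_{q/2}.\label{gain}
\end{equation}
Since $d_N\ge cN^{-3}$, the prefactor in (\ref{desc}) is $O(K)$ uniformly in $N$. We can therefore pass from $N_0$ to $N_1$, and (\ref{uh}) gives $A\le CN_1a^{-N_1}$. As $\eta$ is arbitrary, this proves (\ref{up}).

For (\ref{low}) we apply Proposition 3 to the root (\ref{root}), and must estimate $B$. On the disk $|\zeta|\le e^{-\gamma_0/4}$ we have $|g|\le M=C/\gamma_0$. Since $g(0)=1$, Jensen's formula allows at most $\gamma_0^{-2}$ zeros in $|\zeta|\le e^{-\gamma_0/3}$. So we can choose $\gamma\in[\gamma_0/2,3\gamma_0/4]$ such that the circle $|\zeta|=e^{-\gamma}$ is at distance at least $\gamma_0^4$ from all zeros.

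Put $\gamma_1=N_1^{-1}\log^2N_1$. On $|\zeta|=e^{-\gamma_1}$ we have $1-|z|\ge c\gamma_1$ by (\ref{zeta}), and so $F-F_{N_1}=o(1)$. By (\ref{gain}), $|g|\ge\eta/4$ on this inner circle.

To compare the two circles, rescale the disk $|\zeta|<e^{-\gamma_0/4}$ to the unit disk. By the Poisson--Jensen formula, $\log(M/|g|)$ is the sum of a nonnegative harmonic function and of one term $\log(1/\varrho)$ for each zero $\zeta'$. Here $\varrho=|\zeta-\zeta'|/|1-\overline{\zeta'}\zeta|$, and
\[
1-\varrho^2=\frac{(1-|\zeta|^2)(1-|\zeta'|^2)}{|1-\overline{\zeta'}\zeta|^2},\qquad\frac{1-\varrho^2}2\le\log\frac1\varrho\le(1-\varrho^2)\Big(1+\log\frac1\varrho\Big).
\]
Move along a ray from the inner circle to the outer one. Each $1-\varrho^2$ grows by a factor at most $C\gamma_1/\gamma_0$. By Harnack's inequality, so does the harmonic function. At the endpoint $\varrho\ge\gamma_0^4/2$. Therefore
\[
\log\frac M{|g|}\le C\,\frac{\gamma_1}{\gamma_0}\log^2\frac1{\gamma_0}=e^{(2\eta+o(1))\Gamma}\qquad\text{on }|\zeta|=e^{-\gamma}.
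\]
On this circle $|g'|\le C/\gamma^2$ and $B\le C\max(|1/g|+|g'/g^2|)$. Hence $\log(1+B)\le e^{3\eta\Gamma}$, and the number $\eps$ of Proposition 3 satisfies $\log(1/\eps)\le e^{(1+5\eta)\Gamma}$.

Finally, $\limsup|u_t|\le CKA$, so (\ref{uh}) gives $\limsup\|\rho_t-\rho_*\|_1\le C\sqrt A$. By Proposition 3(b), $A\ge c\eps^2$ for generic $\rho_0$. As $\eta$ is arbitrary, this proves (\ref{low}). If $h_t$ had a limit, then $u_t\to0$, and (\ref{uh}) would give $A=0$. The proof of Theorem 2 is complete.

\section{Summary and Remarks}

The effect of stochastic updating depends on the critical orbit. When this orbit is finite, weak coupling produces no collective motion, and under (\ref{extra}) the linear threshold of Ref.~\cite{MC} governs the nonlinear equation. For almost every slope in $(\sqrt2,2)$ no threshold exists. At weak coupling the motion then persists for generic initial densities, with
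\[
\log\log\frac1A\sim\frac{2(1-p)}{\sigma^2K^2}\qquad(K\to0).
\]
Such an amplitude quickly falls below any fixed numerical resolution. The absence of a threshold is therefore compatible with the apparent disappearance of the motion in simulations.

Some questions remain. We have not treated $1<a\le\sqrt2$, and Theorem 2 does not decide any individual slope. We do not know whether (\ref{extra}) is necessary. The amplitude law is for fixed $p<1$, and does not describe the crossover to synchronous updating.

\end{document}
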